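\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tbar}{\overline{T}}
\newcommand{\jbar}{\overline{J}}
\newcommand{\Oext}{\Omega_{\mathrm{ext}}}
\newcommand{\eps}{\varepsilon}

\title{A short existence and uniqueness proof for the\\ mean--return-time phase of planar stochastic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mean--return-time (MRT) phase extends the notion of phase to oscillators driven by noise. Cao, Lindner and Thomas described it by a backward Kolmogorov equation with reflecting and jump-periodic boundary conditions. Using the Fredholm alternative and a maximum principle, they showed that this equation has a solution, unique up to an additive constant. We prove their theorem without either tool. The proof applies one identity, the orthogonality of the stationary current to gradients, three times: to show that the stationary density has no zeros, to check the period, and to obtain coercivity. The only results quoted for existence and uniqueness are the Lax--Milgram lemma and Poincar\'e's inequality. We also treat an explicit example and extend the argument to any finite dimension.
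\end{abstract}

\section{Introduction}

Noise blurs the rhythm of many oscillating systems, and in excitable or heteroclinic systems it creates the rhythm. Near a deterministic limit cycle the state can be reduced to a single phase. Its level sets, the isochrons, are sections to which all trajectories return after exactly one period \cite{Guc}. For a noisy oscillator, Thomas and Lindner \cite{TL} define a phase through an eigenfunction of the generator. Schwabedal and Pikovsky \cite{SP} ask instead that the \emph{mean} time needed to return to a section, after one revolution, be the same for all starting points on it.

Cao, Lindner and Thomas \cite{CLT} turned the second definition into a boundary value problem. Their main result, \cite[Theorem 3.1]{CLT}, says that this problem is solvable and determines its solution up to a constant. Later work on the MRT phase builds on this formulation; see \cite{EK,HTL,HTLGP}.

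The difficulty is that the drift may be large, so the natural bilinear form need not be positive. Two ways around this are known.

The first is Fredholm theory. The proof in \cite{CLT} applies the Fredholm alternative for strongly elliptic operators \cite[Theorem 4.10]{McL}, identifies the kernel by a maximum principle, and verifies the solvability condition by computing boundary terms. To cover all elements of the kernel, including those with degenerate or boundary extrema, this argument needs elliptic regularity, the strong maximum principle and Hopf's boundary point lemma. One could quote the general theorem of Droniou and V\'azquez on noncoercive Neumann problems \cite{DV} instead, but that theorem contains the whole difficulty.

The second is to multiply the equation by the stationary density, which makes the drift divergence free. This device is classical in homogenization \cite{AL}. Le Bris, Legoll and Madiot \cite{LLM} present it, for the Dirichlet problem, as an alternative to Fredholm theory; theirs is the work closest to our method. The device requires a positive lower bound for the density up to the boundary. In \cite{CLT} the density is only assumed nonnegative, and in \cite{LLM} the bound is imported from a theorem of Perthame \cite{Per}.

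We take the second way and observe that, in the plane, the missing bound follows from two uses of the Cauchy--Schwarz inequality. The logarithm of the density has finite Dirichlet energy, whereas a zero of the density would make this energy infinite. Interior and boundary zeros are excluded together. Existence and uniqueness then come from a single application of the Lax--Milgram lemma, with no compactness argument, maximum principle, Harnack inequality or boundary integral.

The ingredients of this step also have precedents. The logarithmic energy estimate goes back to Moser \cite{Mos}, and Brezis and Ponce \cite{BP} use it to prove strong maximum principles. Playing a growth rate $\log(1/r)$ against a bound $\sqrt{\log(1/r)}$ is a familiar planar argument, which Lee \cite{Lee} recently used to prove a weak maximum principle for square integrable drifts. Our contribution is to combine these ideas into a short and complete proof of the theorem of \cite{CLT}.

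Section~\ref{sec:model} sets up the model, and \S\ref{sec:proof} contains the theorem and its proof. An example follows in \S\ref{sec:example}, the extension to higher dimensions in \S\ref{sec:ndim}, and a summary in \S\ref{sec:summary}.

\section{Model and formulation of the problem}\label{sec:model}

\subsection{The model and the MRT phase}

As in \cite{CLT}, the annular state space is described by an angle $\alpha$ and an amplitude $\beta$. The cylinder and its unwrapped version are
\[
\Omega=(\R/2\pi\Z)\times[-1,1],\qquad \Oext=\R\times[-1,1].
\]
We identify functions on $\Omega$ with functions on $\Oext$ that are $2\pi$-periodic in $\alpha$. Unless indicated otherwise, integrals are over $\Omega$ and $\|\cdot\|$ is the norm of $L^2(\Omega)$. The state $X=(\alpha,\beta)$ obeys the It\^o equation
\begin{equation}\label{eq:sde}
dX=f(X)\,dt+g(X)\,dW,
\end{equation}
with reflection at $\beta=\pm1$. The MRT isochrons are the level sets of a function $T$ on $\Oext$ that decreases at unit mean rate along trajectories and drops by the mean period $\tbar$ with each revolution. The phase is $\Theta=\Theta_0-2\pi T/\tbar$; see \cite[\S2]{CLT}.

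\subsection{Backward operator and probability current}

Put $\mathcal G=gg^\intercal$, $a=\frac12\mathcal G$ and $b_j=f_j-\sum_k\partial_k a_{jk}$. The backward Kolmogorov operator, also written $\mathcal P$ in \cite{CLT}, is
\[
\mathcal L^\dagger u=f\cdot\nabla u+\sum_{j,k}a_{jk}\partial_j\partial_k u=\nabla\cdot(a\nabla u)+b\cdot\nabla u .
\]
The probability current of a density $\rho$ has components $f_j\rho-\sum_k\partial_k(a_{jk}\rho)$, that is,
\begin{equation}\label{eq:J}
J=\rho\, b-a\nabla\rho .
\end{equation}

\section{Proof of existence and uniqueness of the isochron function $T$}\label{sec:proof}

The hypotheses are those of \cite[\S3]{CLT}, in the notation above.
\begin{enumerate}
\item[A1.] The coefficients $f$ and $g$ of \eqref{eq:sde} are $C^2$ on $\Oext$.
\item[A2.] They are $2\pi$-periodic in $\alpha$.
\item[A3.] The operator is strongly elliptic: $a\xi\cdot\xi\ge\lambda|\xi|^2$ on $\Omega$ for some $\lambda>0$ and all $\xi\in\R^2$.
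\item[A4.] There is a unique stationary density $\rho$ on $\Omega$. Thus $\rho\in C^2(\Omega)$, $\rho\ge0$, $\int\rho=1$, and its current satisfies $\nabla\cdot J=0$ in $\Omega$ and $J_2=0$ at $\beta=\pm1$.
\item[A5.] The stationary flux $\jbar$ across a cut joining the two boundaries is positive. In particular, $\jbar=\int_{-1}^1J_1(\alpha,\beta)\,d\beta>0$ for every $\alpha$.
\end{enumerate}
The mean period is $\tbar=1/\jbar$, and the problem to be solved is
\begin{equation}\label{eq:P}
\begin{aligned}
\mathcal L^\dagger T&=-1 &&\text{in }\Oext,\\
\mathcal G_{21}\partial_\alpha T+\mathcal G_{22}\partial_\beta T&=0&&\text{at }\beta=\pm1,\\
T(\alpha,\beta)-T(\alpha+2\pi,\beta)&=\tbar&&\text{in }\Oext .
\end{aligned}
\end{equation}
The last line says that
\begin{equation}\label{eq:TU}
T=U-c\,\alpha,\qquad c=\tbar/2\pi,
\end{equation}
with $U$ periodic, so $\nabla T$ is a vector field on $\Omega$. A \emph{weak solution} is a function \eqref{eq:TU} with $U\in H^1(\Omega)$ such that
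\begin{equation}\label{eq:W}
\int\big(a\nabla T\cdot\nabla\varphi-\varphi\,b\cdot\nabla T\big)=\int\varphi\qquad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
For $T\in C^2(\Oext)$, integration by parts shows that \eqref{eq:W} is equivalent to the first two lines of \eqref{eq:P}. The solution constructed in \cite{CLT} is a weak solution.

\begin{theorem}[Existence and uniqueness, \cite{CLT}]\label{thm:main}
Under A1--A5, problem \eqref{eq:P} has a weak solution, and any two weak solutions differ by a constant. These solutions belong to $C^2(\Oext)$ and satisfy \eqref{eq:P} pointwise.
\end{theorem}

Existence and uniqueness rest on two textbook facts. The first is Poincar\'e's inequality: $\|v\|\le\|\nabla v\|$ on
\[
H=\Big\{v\in H^1(\Omega):\int v=0\Big\},
\]
as one sees by expanding in the functions $e^{ik\alpha}\cos\frac{j\pi(\beta+1)}{2}$. It makes $H$ a Hilbert space with norm $\|\nabla v\|$. The second is the following.

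\begin{theorem}[Lax--Milgram, {\cite[Theorem 5.8]{GT}}]\label{thm:LM}
Let $B$ be a bounded bilinear form on a real Hilbert space $H$, with $B(v,v)\ge\kappa\|v\|_H^2$ for some $\kappa>0$. For each bounded linear functional $\ell$ there is exactly one $U\in H$ with $B(U,v)=\ell(v)$ for all $v\in H$.
\end{theorem}

The last sentence of Theorem~\ref{thm:main} is, as in any variational proof, an instance of local Schauder regularity. We record the statement, which plays no part in the existence or uniqueness argument.

\begin{theorem}[Regularity for conormal problems; see {\cite[Chapter 3]{Tro}}]\label{thm:reg}
Let $k\in\{0,1\}$ and $0<\gamma<1$. Let $a,p\in C^{k,\gamma}(\Oext)$ and $q,h\in C^{0,\gamma}(\Oext)$, with $a$ uniformly positive definite. Suppose $u\in H^1_{\rm loc}(\Oext)$ satisfies
\[
\int_{\Oext}(a\nabla u-up)\cdot\nabla\varphi=\int_{\Oext}(q\cdot\nabla u+h)\varphi
\]
for all $\varphi\in C^1(\Oext)$ of bounded support. Then $u$ is locally $C^{k+1,\gamma}$, up to the boundary.
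\end{theorem}

By A4 and the divergence theorem, the stationary current is orthogonal to gradients:
\begin{equation}\label{eq:S}
\int J\cdot\nabla\varphi=0\qquad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
We will use this identity with $\varphi=1/(\rho+\eps)$, with $\varphi=U$, and with $\varphi=v^2$.

\begin{lemma}\label{lem:pos}
Under A1--A4, $\min_\Omega\rho>0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:pos}]
For $\eps>0$ let $w=\log(\rho+\eps)$. Taking $\varphi=1/(\rho+\eps)$ in \eqref{eq:S} and using \eqref{eq:J} gives
\[
\lambda\|\nabla w\|^2\le\int a\nabla w\cdot\nabla w=\int\frac{\rho}{\rho+\eps}\,b\cdot\nabla w\le\|b\|\,\|\nabla w\| .
\]
Hence $\|\nabla w\|\le\|b\|/\lambda$ for every $\eps$.

Suppose that $\rho$ vanishes at a point of $\Oext$, possibly on the boundary, and take polar coordinates $(r,\theta)$ centered there. Since $\rho$ is continuous and not identically zero, there is a nondegenerate arc $\{r=R,\ \theta\in I\}$ in $\Oext$ on which $\rho\ge m>0$. The strip is convex, so it contains the sector $S=\{r\le R,\ \theta\in I\}$. This sector meets finitely many periods, so $\|\nabla w\|_{L^2(S)}\le C$ with $C$ independent of $\eps$.

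Let $K=\max|\nabla\rho|$ and $\eps<R$. On each ray of $S$ we have $w\le\log((K+1)\eps)$ at $r=\eps$ and $w\ge\log m$ at $r=R$. Integrating along the rays and applying Cauchy--Schwarz, we obtain
\[
|I|\log\frac{m}{(K+1)\eps}\le\int_I\int_\eps^R r^{1/2}|\nabla w|\cdot r^{-1/2}\,dr\,d\theta\le C\Big(|I|\log\frac R\eps\Big)^{1/2}.
\]
This fails as $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:pos}, both $\rho$ and $1/\rho$ are $C^1$ on $\Omega$, so $v\mapsto\rho v$ is a bijection of $H^1(\Omega)$. Put $\varphi=\rho v$ in \eqref{eq:W}. By \eqref{eq:J} and the symmetry of $a$, a function $T=U-c\alpha$ is a weak solution if and only if
\begin{equation}\label{eq:B}
B(T,v)=\int\rho v,\qquad\text{where}\quad B(u,v)=\int\big(\rho\,a\nabla u\cdot\nabla v-v\,J\cdot\nabla u\big),
\end{equation}
for all $v\in H^1(\Omega)$. By linearity it suffices to consider $v=1$ and $v\in H$.

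For $v=1$, equation \eqref{eq:B} holds whatever $U$ is. Indeed, by \eqref{eq:S} and A5,
\begin{equation}\label{eq:period}
B(T,1)=-\int J\cdot\nabla U+c\int J_1=2\pi c\,\jbar=1=\int\rho .
\end{equation}

For $v\in H$, equation \eqref{eq:B} reads
\[
B(U,v)=\ell(v),\qquad \ell(v)=\int\rho v+c\,B(\alpha,v).
\]
Both $B$ and $\ell$ are bounded on $H$, because $\rho$, $a$, $J$ and $\nabla\alpha=(1,0)$ are bounded. Identity \eqref{eq:S} with $\varphi=v^2$ gives $\int v\,J\cdot\nabla v=0$, first for smooth $v$ and then, by density, for all $v\in H^1(\Omega)$. Therefore
\[
B(v,v)=\int\rho\,a\nabla v\cdot\nabla v\ge\lambda\,(\min\rho)\,\|\nabla v\|^2 ,
\]
and Theorem~\ref{thm:LM} yields exactly one solution $U\in H$. Since \eqref{eq:B} involves $U$ only through $\nabla U$, the weak solutions are precisely the functions $U-c\alpha+\text{const}$. This proves existence and uniqueness.

Finally, $a\in C^2$ and $b\in C^1$ by A1. Applying \eqref{eq:W} to the sum of the $2\pi$-translates of a test function of bounded support puts $T$ in the setting of Theorem~\ref{thm:reg}, with $k=1$, $p=0$, $q=b$ and $h=1$. So $T\in C^2(\Oext)$, and \eqref{eq:P} holds pointwise.
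\end{proof}

\begin{remark}
The computation \eqref{eq:period} also shows that \eqref{eq:P} has no solution if the jump is given any value other than $1/\jbar$. The proof did not use the uniqueness of $\rho$ in A4, and it needs only $\jbar\ne0$ in A5.
\end{remark}

\begin{remark}
The requirement $\rho\in C^2$ in A4 follows the convention of \cite[\S3]{CLT}, but we used only $\rho\in C^1$ and \eqref{eq:S}. If A4 is read in the weak sense, with $\rho\in H^1(\Omega)$ satisfying \eqref{eq:S}, then $\rho\in C^1$ by Theorem~\ref{thm:reg} with $k=0$, $p=b$, $q=0$ and $h=0$. The theorem therefore holds under that reading as well.
\end{remark}

\section{An example: isotropic oscillators}\label{sec:example}

When $f$ and $g$ depend only on $\beta$, each object in the proof is explicit. The stationary density and current are
\[
\rho(\beta)=\rho(-1)\exp\int_{-1}^\beta\frac{b_2}{a_{22}}\,ds,\qquad J=(b_1\rho-a_{12}\rho',\,0),
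\]
normalized by $2\pi\int_{-1}^1\rho\,d\beta=1$. For $T=U(\beta)-c\alpha$, equation \eqref{eq:B} becomes
\[
F'=cJ_1-\rho,\qquad F(\pm1)=0,\qquad\text{where } F=\rho\,(a_{22}U'-c\,a_{12}).
\]
The two boundary conditions are compatible exactly when $2\pi c\jbar=1$, which is \eqref{eq:period}. The isochrons $\alpha=U(\beta)/c+\text{const}$ then have slope
\[
\frac{d\alpha}{d\beta}=\frac{a_{12}}{a_{22}}+\frac1{\rho\,a_{22}}\int_{-1}^\beta\Big(J_1-\frac{2\pi}{\tbar}\,\rho\Big)\,ds .
\]
For $a_{12}=0$ this is the formula of Holzhausen, Thomas and Lindner \cite[eq.~(5)]{HTL}.

\section{Extension to $n$-dimensional oscillators}\label{sec:ndim}

A version of the theorem for $n>2$ is outlined in \cite[\S5]{CLT}. In our existence and uniqueness proof, only Lemma~\ref{lem:pos} depends on the dimension. Its replacement uses one more standard fact, Rellich's theorem that $H^1$ embeds compactly in $L^2$ on a bounded Lipschitz domain.

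Let $D\subset\R^{n-1}$ be a bounded connected Lipschitz domain, and now set $\Omega=(\R/2\pi\Z)\times\overline D$.

\begin{theorem}\label{thm:nd}
Let $a$ and $b$ be bounded on $\Omega$, with $a$ symmetric and $a\xi\cdot\xi\ge\lambda|\xi|^2$ for some $\lambda>0$. Let $\rho\ge0$ be a Lipschitz function with $\int\rho=1$ whose current \eqref{eq:J} satisfies \eqref{eq:S}. Suppose $\jbar=\frac1{2\pi}\int J_1\neq0$, and put $\tbar=1/\jbar$. Then \eqref{eq:TU}--\eqref{eq:W} has a solution with $U\in H^1(\Omega)$, unique up to an additive constant.
\end{theorem}

\begin{proof}
Poincar\'e's inequality holds on $\Omega$ with some constant, and Lipschitz functions are multipliers of $H^1(\Omega)$. So the argument of \S\ref{sec:proof} applies once we show that $\rho$ has no zeros.

Let $w=\log(\rho+\eps)$ and $z=(\rho+\eps)^{-n}$, so that $\nabla z=-nz\nabla w$. Taking $\varphi=(\rho+\eps)^{-2n-1}$ in \eqref{eq:S} gives
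\[
\int z^2\,a\nabla w\cdot\nabla w=\int z^2\frac{\rho}{\rho+\eps}\,b\cdot\nabla w,
\qquad\text{hence}\qquad
\|\nabla z\|\le\frac{n\|b\|_\infty}{\lambda}\,\|z\| .
\]
Suppose $\rho(x_0)=0$. On the part of $\Omega$ within distance $\eps$ of $x_0$, whose volume is at least a constant times $\eps^n$, we have $\rho+\eps=O(\eps)$. Thus $\|z\|\to\infty$ as $\eps\to0$.

The functions $z/\|z\|$ are bounded in $H^1(\Omega)$. By Rellich's theorem a subsequence converges, in $L^2$ and almost everywhere, to some $Z\in H^1(\Omega)$ with $\|Z\|=1$. On $\{\rho>0\}$ we have $z\le\rho^{-n}$, so $Z=0$ there. On $\{\rho=0\}$ each $z$ is constant, so $Z$ is constant there. The gradient of an $H^1$ function vanishes almost everywhere on each level set \cite[Lemma 7.7]{GT}, so $\nabla Z=0$ and $Z$ is constant on $\Omega$. Since $\{\rho>0\}$ has positive measure, $Z=0$, a contradiction.
\end{proof}

\section{Summary and conclusions}\label{sec:summary}

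We have proved the theorem of Cao, Lindner and Thomas, under their hypotheses, from the orthogonality relation \eqref{eq:S}. This relation excludes zeros of the stationary density, singles out $1/\jbar$ as the only possible jump, and removes the drift from the weighted energy. What remains is a coercive problem on the functions of mean zero.

Ellipticity enters both the lower bound for $\rho$ and the coercivity estimate. The proof therefore does not cover degenerate noise, such as the polarized example studied numerically in \cite[\S4.3]{CLT}, which also lies outside the hypotheses of the original theorem.

\end{document}
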